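\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.2in,bottom=1.25in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceiling}[1]{\lceil#1\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on monochromatic components\\ in expansive hypergraphs}
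\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bal and DeBiasio asked whether every $r$-colored $k$-uniform hypergraph on $n$ vertices, whose largest $k$-partite hole has size $\alpha$, has a monochromatic component within $O(\alpha)$ of the order guaranteed in $K_n^k$. They also asked for the best constants. We answer the first question affirmatively for all $r$ and $k$. For graphs and $r\geq 3$ we obtain a component of order at least $(n-2^r\alpha)/(r-1)$, with no assumption on $\alpha$, and the constant $2^r$ is best possible.

When $\alpha/n$ is small, we show that the best coefficient of $\alpha$ is exactly $q/(q^2-1)$ if $r=1+q+\dots+q^{k-1}$ for a prime power $q$, exactly $k/2$ if $r=k+1\geq 4$, and asymptotic to $r/(e\ln r)$ if $r\leq k$ and $r\to\infty$. In the last two cases, for large $r$, the bounds hold on the whole range $\alpha<\floor{n/k}$. As a corollary, a conjecture of Liu and Yang on random graphs holds precisely when an affine plane of order $r-1$ exists.
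\end{abstract}

\section{Introduction}

The components of a hypergraph are those of its 2-shadow, and an isolated vertex counts as a component. For a hypergraph $G$, let $\mc_r(G)$ be the minimum, over all $r$-colorings of $E(G)$, of the order of a largest monochromatic component. For the complete $k$-uniform hypergraph $K_n^k$ this parameter is unknown in general, but it is understood in the following three families of cases.

\begin{theorem}[Gy\'arf\'as \cite{Gy}; F\"uredi and Gy\'arf\'as \cite{FG}]\label{thm:old}
Let $n\geq k\geq 2$.
\begin{enumerate}
\item If $r=1+q+\dots+q^{k-1}$ for an integer $q\geq 2$, then $\mc_r(K_n^k)\geq n/q$. Equality holds if $q^k$ divides $n$ and there is an affine space of dimension $k$ and order $q$.
\item If $r=k+1\geq 4$, then $\mc_r(K_n^k)\geq \frac{r-1}{r}n$. Equality holds if $r$ divides $n$.
\item If $r\leq k$, then $\mc_r(K_n^k)=n$.
\end{enumerate}
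\end{theorem}

For graphs, part (i) says that $\mc_r(K_n)\geq n/(r-1)$. Much is known about replacing $K_n^k$ by a sparser host. The bound $n/(r-1)$ survives in graphs of large minimum degree \cite{GS,FL}, and it survives up to $o(n)$ in random graphs of growing average degree \cite{BD1,DP}. Random analogues of (ii) and (iii) were proved by Bennett, DeBiasio, Dudek, and English \cite{BDDE}, and DeBiasio and Tait \cite{DT} treated 3-colorings of Steiner triple systems. Bal and DeBiasio \cite{BD} then proposed a deterministic framework for such results, which is the subject of this paper.

\subsection{Monochromatic components and partite holes}

Let $\alpha_k(G)$ be the largest $a$ for which $G$ has $k$ pairwise disjoint vertex sets of size $a$ with no edge meeting all of them. Such sets form a \emph{$k$-partite hole}. If $G$ has $n$ vertices, then $\alpha_k(G)\leq\floor{n/k}$.

\begin{problem}[Bal and DeBiasio {\cite[Problem 1.2]{BD}}]\label{prob}
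Given $r,k\geq 2$, are there $c_{r,k},d_{r,k}>0$ such that
\[
\mc_r(G)\geq \mc_r(K_n^k)-d_{r,k}\,\alpha_k(G)
\]
whenever $G$ is $k$-uniform on $n$ vertices and $\alpha_k(G)<c_{r,k}n$? If so, what are the best constants?
\end{problem}

Bal and DeBiasio settled the case $r=k=2$, and they answered the first question for $r\leq k+1$. Their estimates are
\[
\tfrac12\leq d_{3,2}\leq 2,\qquad \tfrac{r-1}{r}\leq d_{r,r-1}\leq \tbinom r2\quad(r\geq 4),\qquad 2\leq d_{r,r}\leq r-1\quad (r\geq 3),
\]
where the upper bounds require $\alpha_k(G)\leq 3^{-\binom{r+1}{2}-r}n$. For graphs and $r\geq 4$ they obtained $(n-\alpha_2(G))/r$ and conjectured that the main term should be $n/(r-1)$. We know of no later improvement of these bounds.

Our first result answers the first question in every case. It needs neither a restriction on $\alpha_k(G)$ nor knowledge of $\mc_r(K_n^k)$.

\begin{theorem}\label{thm:all}
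For all $r,k\geq 2$, every $k$-uniform hypergraph $G$ on $n$ vertices satisfies
\[
\mc_r(G)\geq \mc_r(K_n^k)-(k+2)^{r+1}\alpha_k(G).
\]
\end{theorem}

For graphs we find the optimal unrestricted inequality with main term $n/(r-1)$.

\begin{theorem}\label{thm:graph}
Let $r\geq 3$.
\begin{enumerate}
\item Every graph $G$ on $n$ vertices satisfies $\displaystyle \mc_r(G)\geq \frac{n-2^r\alpha_2(G)}{r-1}$.
\item The constant $2^r$ cannot be decreased.
\end{enumerate}
\end{theorem}

The next three theorems address the second question, one for each part of Theorem~\ref{thm:old}. As in \cite{BD}, we use the bounds of Theorem \ref{thm:old} as main terms, and so disregard rounding in $\mc_r(K_n^k)$.

\begin{theorem}\label{thm:affine}
Let $q,k\geq 2$ be integers and let $r=1+q+\dots+q^{k-1}$.
\begin{enumerate}
\item There is $c>0$ such that every $k$-uniform hypergraph $G$ on $n\geq k$ vertices with $\alpha_k(G)\leq cn$ satisfies
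\[
\mc_r(G)\geq \frac nq-\frac{q}{q^2-1}\,\alpha_k(G).
\]
\item If $q$ is a prime power, or if $k=2$ and an affine plane of order $q$ exists, then the coefficient $q/(q^2-1)$ cannot be decreased, however small $c$ is.
\item For $k=2$, part \textup{(i)} holds with $c=2^{-r}/(4r^5)$ and fails with $c=2^{-r}$.
\end{enumerate}
\end{theorem}

In particular $d_{r,2}=\frac{r-1}{r(r-2)}$ whenever an affine plane of order $r-1$ exists. For three colors we get the sharp bound $\mc_3(G)\geq \frac n2-\frac23\alpha_2(G)$ for $\alpha_2(G)\leq n/7776$.

\begin{theorem}\label{thm:plus}
There is an absolute constant $C$ such that the following holds for all $r\geq 4$ and $k=r-1$.
\begin{enumerate}
\item Every $k$-uniform hypergraph $G$ on $n$ vertices with $\alpha_k(G)<\floor{n/\max\{k,C\}}$ satisfies
\[
\mc_r(G)\geq \frac{r-1}{r}\,n-\frac{r-1}{2}\,\alpha_k(G).
\]
\item The coefficient $(r-1)/2$ cannot be decreased, however small $\alpha_k(G)/n$ is required to be.
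\end{enumerate}
\end{theorem}

For $k=r$, neither of the earlier bounds on $d_{r,r}$ has the right order of magnitude.

\begin{theorem}\label{thm:equal}
For every $0<\eps<1$ there is $r_0$ such that the following holds for all $k\geq r\geq r_0$.
\begin{enumerate}
\item Every $k$-uniform hypergraph $G$ on $n$ vertices with $\alpha_k(G)<\floor{n/k}$ satisfies
\[
\mc_r(G)\geq n-(1+\eps)\frac{r}{e\ln r}\,\alpha_k(G).
\]
\item The factor $1+\eps$ cannot be replaced by $1-\eps$, however small $\alpha_k(G)/n$ is required to be.
\end{enumerate}
\end{theorem}

For large $r$, the hypotheses of Theorems \ref{thm:plus} and \ref{thm:equal} exclude only the value $\alpha_k(G)=\floor{n/k}$. This value must be excluded, as large edgeless hypergraphs show.

\subsection{A corollary}

Liu and Yang \cite{LY} proved that $\mc_3(G(n,p))=n/2-\Theta(1/p)$ with high probability (w.h.p.) when $np\to\infty$ and $p\to 0$. They conjectured that $\mc_r(G(n,p))=n/(r-1)-\Theta(1/p)$ for all $r\geq 4$. The structure behind Theorem \ref{thm:affine} shows exactly when this is true.

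\begin{corollary}\label{cor:random}
Fix $r\geq 3$, and let $np\to\infty$ and $p\to 0$. If an affine plane of order $r-1$ exists, then w.h.p.
\[
\mc_r(G(n,p))=\frac{n}{r-1}-\Theta\Big(\frac1p\Big).
\]
Otherwise, w.h.p.\ $\mc_r(G(n,p))>n/(r-1)$.
\end{corollary}

\subsection{Outline of paper}

Section \ref{sec:dual} restates the problem in terms of partitions. Section \ref{sec:ex} contains the constructions which prove all of the optimality statements. The lower bounds and Corollary \ref{cor:random} are proved in Section \ref{sec:main}, and Section \ref{sec:end} lists what remains open.

\section{Duality}\label{sec:dual}

An \emph{$r$-system} on an $n$-element set $V$ is a list of $r$ partitions of $V$. The members of the $i$th partition are the \emph{blocks of color $i$}, and blocks of different colors are always regarded as distinct. An \emph{atom} is a nonempty intersection of $r$ blocks, one of each color. Sets $X_1,\dots,X_k\subseteq V$ are \emph{separated} if no block meets all of them. We write $\Delta$ for the largest size of a block, and $\nu_k$ for the largest $a$ such that there are $k$ pairwise disjoint separated sets of size $a$.

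Taking blocks as vertices and elements of $V$ as edges turns an $r$-system into the $r$-partite multi-hypergraph of \cite{BD}, with maximum degree $\Delta$ and the same parameter $\nu_k$. Their duality reads as follows.

\begin{observation}\label{obs:dual}~
\begin{enumerate}
\item The monochromatic components of an $r$-colored $k$-uniform hypergraph $G$ form an $r$-system with $\nu_k\leq\alpha_k(G)$.
\item Given an $r$-system, the hypergraph $G$ of all $k$-subsets of blocks has $\alpha_k(G)=\nu_k$ and $\mc_r(G)\leq \Delta$.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), every edge lies in a block. In (ii), $k$ disjoint sets are all met by one block if and only if they are all met by one edge, and we may give each edge the color of a block containing it.
\end{proof}

From now on we work with $r$-systems. Merging two blocks of the same color does not increase $\nu_k$. If each partition has the form $\{F_i,V\setminus F_i\}$, we call its two blocks the \emph{sides} of color $i$. In this case $X_1,\dots,X_k$ are separated if and only if each of the $2r$ sides contains some $X_j$.

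\section{Examples}\label{sec:ex}

Letting $m\to\infty$ in the first example proves Theorem \ref{thm:graph}(ii) and the second half of Theorem~\ref{thm:affine}(iii). It is an $r$-dimensional version of the grid in \cite{BD}.

\begin{example}
For all $m,r\geq 2$ there is an $r$-system with $\Delta=n/m$ and $\nu_2\leq 2^{-r}n$.
\end{example}

\begin{proof}
Let $V=[m]^r$, partitioned in color $i$ by the $i$th coordinate. Separated sets $X,Y$ use disjoint sets of values in each coordinate, so $|X||Y|\leq (m^2/4)^r$.
\end{proof}

In each remaining example $a$ is positive and fixed, while $n$ can be arbitrarily large. The next one proves Theorem \ref{thm:affine}(ii).

\begin{example}
Let $q,k,r$ be as in Theorem \ref{thm:affine}\textup{(ii)}, let $t\geq1$ be an integer, and let $a=tq^{2k-4}(q^2-1)$. There are arbitrarily large $r$-systems with $\nu_k\leq a$ and $\Delta=\frac nq-\frac{q}{q^2-1}a$.
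\end{example}

\begin{proof}
Take the affine space $\mathbb F_q^k$, or any affine plane of order $q$ if $k=2$. Let $V$ consist of $s$ copies of each point, where $s$ is large, and $t$ copies of each line. Let $W$ be the set of copies of lines. The colors are the $r$ parallel classes of hyperplanes. Each hyperplane gives a block, consisting of the copies of the points and lines it contains. In each color this leaves out $tq^{2k-2}$ elements, which become singleton blocks. Thus $\Delta=(n-tq^{2k-2})/q$, as claimed.

Suppose that $X_1,\dots,X_k$ are disjoint separated sets of size $a+1$. First suppose that $X_1,\dots,X_{k-1}$ each contain a copy of a point. Choose a $(k-2)$-dimensional flat $\Lambda$ containing these $k-1$ points. Then $X_k$ avoids the blocks of the $q+1$ hyperplanes through $\Lambda$. These hyperplanes contain all points, and all lines parallel to $\Lambda$. In each of the other $q^{k-1}+q^{k-2}$ directions they contain $q^{k-2}$ of the $q^{k-1}$ lines. So $|X_k|\leq t(q^{k-1}+q^{k-2})(q^{k-1}-q^{k-2})=a$, a contradiction.

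We may therefore assume that $X_1,X_2\subseteq W$. Now $|W|=tq^{k-1}r$ is always less than $3a$, and it is at most $2a$ if $k=2$ or $q\geq 3$. Hence $q=2$, $k\geq 3$, and each of $X_3,\dots,X_k$ contains a copy of a point. These $k-2$ points lie in a $(k-3)$-dimensional flat, and seven hyperplanes contain this flat. Each of the seven blocks misses $X_1$ or $X_2$, so we may assume that four of them miss $X_1$. By inclusion-exclusion, the proportion of ordered pairs of points contained in none of these four hyperplanes is at most $1-\frac44+\frac6{16}=\frac38$. Since a line is a pair of points, $|X_1|\leq t\cdot\frac12\cdot\frac38\cdot 4^k=a$, again a contradiction.
\end{proof}

The next example proves Theorem \ref{thm:plus}(ii).

\begin{example}
For all $r\geq 4$ and $a\geq 1$ there are arbitrarily large $r$-systems with $\nu_{r-1}\leq a$ and $\Delta=\frac{r-1}{r}n-\frac{r-1}{2}a$.
\end{example}

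\begin{proof}
Let $V$ consist of $s$ copies of each singleton and $a$ copies of each pair in $[r]$. Let $F_i$ consist of the copies of sets containing $i$, and use the partitions $\{F_i,V\setminus F_i\}$. Then $|F_i|=s+(r-1)a=\frac nr+\frac{r-1}2a\leq \frac n2$. Among any $r-1$ separated sets, one lies in two of the $F_i$, and so has size at most $a$.
\end{proof}

The last example proves Theorem \ref{thm:equal}(ii).

\begin{example}
Let $r\to\infty$ and $a=r^r$. There are arbitrarily large $r$-systems with $\nu_k\leq a$ for every $k$ and $\Delta=n-(1+o(1))\frac{r}{e\ln r}a$.
\end{example}

\begin{proof}
Let $p=\floor{r/e}/r$ and $t=\ceiling{\ln r/\ln(1/p)}$. Let $U$ consist of $\floor{r/t}$ copies of each vector in $[r]^r$, and let $F_i\subseteq U$ consist of those whose $i$th coordinate is at most $pr$. Take any $V\supseteq U$ with $n\geq 2|U|$, and use the partitions $\{F_i,V\setminus F_i\}$. Since $|F_i|=p\floor{r/t}a$, the value of $\Delta$ is as claimed.

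Any $t$ of the $F_i$ have $p^t|U|\leq |U|/r\leq a$ common elements. So a set of size $a+1$ lies in at most $t-1$ of them. A family of disjoint sets of size $a+1$ has at most $r/t$ members inside $U$. Hence some $F_i$ contains no member, and the family is not separated.
\end{proof}

\section{Main results in the dual language}\label{sec:main}

By Observation \ref{obs:dual}(i), it is enough to prove each lower bound for an $r$-system on an $n$-element set $V$, with $\Delta$ and $\nu_k$ in place of $\mc_r(G)$ and $\alpha_k(G)$. Fix such a system.

\subsection{General lemmas}

\begin{lemma}\label{lem:split}
In each color there is a union of blocks $F$ with $|F|\leq |V\setminus F|\leq |F|+\Delta$ and $|F|\geq\min\{n/3,\,n-\Delta\}$.
\end{lemma}

\begin{proof}
Choose $F$ so that $d=|V\setminus F|-|F|$ is nonnegative and as small as possible. Each block of this color in $V\setminus F$ has size at least $d$, since otherwise moving it would improve the balance. So $d\leq \Delta$. If $V\setminus F$ is a single block, then $|F|\geq n-\Delta$. Otherwise $2d\leq (n+d)/2$, which gives $|F|\geq n/3$.
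\end{proof}

The next lemma uses a random labeling of the kind familiar from set-pair inequalities (see \cite{Tu}).

\begin{lemma}\label{lem:remove}
There is $U\subseteq V$ with $|U|\leq k(k+2)^r\nu_k$ such that every $k$-subset of $V\setminus U$ lies in a block.
\end{lemma}

\begin{proof}
Take a maximal family $\mathcal M$ of pairwise disjoint $k$-sets, none of which lies in a block, and let $U$ be its union. Order each member as $(x_1,\dots,x_k)$. Give the blocks independent uniform labels from $[k]$. A member \emph{survives} if, for every $j$, no block containing $x_j$ has label $j$.

A given color divides a given member into parts of sizes $b_1,\dots,b_s$, where $s\geq 2$. The labels of this color meet the requirement with probability
\[
\prod_{l=1}^s\Big(1-\frac{b_l}k\Big)\geq \Big(1-\frac{b_1}k\Big)\frac{b_1}{k}\geq\frac{k-1}{k^2}\geq\frac1{k+2}.
\]
So for some labeling at least $(k+2)^{-r}|\mathcal M|$ members survive. Let $X_j$ be the set of their $j$th elements. A block with label $j$ misses $X_j$, so $X_1,\dots,X_k$ are separated. Hence $|\mathcal M|\leq (k+2)^r\nu_k$.
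\end{proof}

Let $D(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ which lie in no common block. We bound it by averaging over arcs of a cycle, as in Katona's method \cite{Ka}.

\begin{lemma}\label{lem:cycle}
If $X,Y\subseteq V$ and no block of colors $1,\dots,r-1$ meets both, then $D(X,Y)\leq \nu_2(|X|+|Y|)$.
\end{lemma}

\begin{proof}
Set $\nu=\nu_2$. We may assume that $|Y|>\nu$. For a block $K$ of color $r$, let $x_K=|K\cap X|$ and $y_K=|K\cap Y|$. Arrange $Y$ on a cycle so that each $K\cap Y$ is an arc, and consider the $|Y|$ arcs of length $\nu+1$, one for each starting point.

For each such arc, at most $\nu$ elements of $X$ lie in blocks of color $r$ which miss it, because these elements are separated from the arc. A block $K$ meets at most $y_K+\nu$ of the arcs. Therefore
\[
|Y|(|X|-\nu)\leq \sum_K x_K(y_K+\nu).
\]
Since $D(X,Y)=|X||Y|-\sum_Kx_Ky_K$, the lemma follows.
\end{proof}

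\begin{lemma}\label{lem:pairs}
$D(V,V)\leq 2^r\nu_2n$.
\end{lemma}

\begin{proof}
Mark each block of colors $1,\dots,r-1$ left or right by independent fair coins. Let $X$ be the set of elements all of whose marks are left, and $Y$ the set of those all of whose marks are right. Taking expectations in Lemma \ref{lem:cycle} gives $4^{-(r-1)}D(V,V)\leq \nu_2\cdot 2^{-(r-1)}\cdot 2n$.
\end{proof}

\subsection{Theorem \ref{thm:all} and Theorem \ref{thm:graph}}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $n\geq k$. Let $U$ be given by Lemma \ref{lem:remove}. If $|V\setminus U|<k$, then $\nu_k\geq 1$ and $n<|U|+k\leq (k+2)^{r+1}\nu_k$, so there is nothing to prove.

Otherwise fix $v\in V\setminus U$ and, in every color, move all of $U$ into the block of $v$. Every $k$-subset of $V$ now lies in a block, and all blocks have size at most $\Delta+|U|$. By Observation \ref{obs:dual}(ii), $\mc_r(K_n^k)\leq \Delta+|U|$.
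\end{proof}

As in Gy\'arf\'as' argument, the next proof uses one color to form a bipartition. The estimate \eqref{eq:bip} is known; see \cite[Lemma 2.1]{FL}. The loss caused by an unequal bipartition is recovered by marking a second color in a balanced way.

\begin{proof}[Proof of Theorem \ref{thm:graph}(i)]
Let $M=\Delta/n$. We may assume that $M<1/(r-1)\leq 1/2$. Merge blocks of color 2 as long as this creates no block larger than $\Delta$. If $\ell$ blocks remain, then $\ell\geq2$ and any two have total size more than $\Delta$, so $1/\ell>M/2$.

Apply Lemma \ref{lem:split} to color 1 to get a partition $V=X\cup Y$. Then $|X||Y|=(1-\beta^2)n^2/4$, where $0\leq\beta\leq\min\{M,1/3\}$. For a block $K$ put $x_K=|K\cap X|$ and $y_K=|K\cap Y|$. Summing over the blocks of any one color and using Cauchy--Schwarz, we have
\begin{equation}\label{eq:bip}
\sum_Kx_Ky_K\leq \Delta\sum_K\frac{x_Ky_K}{|K|}=\Delta\Big(|X|-\sum_K\frac{x_K^2}{|K|}\Big)\leq M|X||Y|.
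\end{equation}
Hence $D(X,Y)\geq (1-(r-1)M)|X||Y|$.

Divide the blocks of color 2 uniformly at random into groups of sizes $\floor{\ell/2}$ and $\ceiling{\ell/2}$, and let a fair coin decide which group is marked left and which right. Of two given distinct blocks, the first is left and the second is right with probability
\[
\frac{\floor{\ell^2/4}}{\ell(\ell-1)}\geq\frac14\Big(1+\frac1\ell\Big)\geq \frac14\Big(1+\frac\beta2\Big).
\]
Mark the blocks of colors $3,\dots,r-1$ by independent fair coins. Let $X'$ be the set of elements of $X$ all of whose marks are left, and $Y'$ the set of elements of $Y$ all of whose marks are right. Applying Lemma \ref{lem:cycle} to $X',Y'$ and taking expectations gives
\[
(1+\beta/2)\,4^{-(r-2)}D(X,Y)\leq 2^{-(r-2)}\nu_2n.
\]
Since $(1+\beta/2)(1-\beta^2)\geq 1$ for $0\leq \beta\leq 1/3$, we conclude that $n-(r-1)\Delta\leq 2^r\nu_2$.
\end{proof}

\subsection{Theorem \ref{thm:affine} and Corollary \ref{cor:random}}

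Throughout this subsection $r=1+q+\dots+q^{k-1}$. Put
\[
s_j=1+q+\dots+q^{k-j}\quad(1\leq j\leq k),\qquad \lambda=s_2,\qquad N=q^k.
\]
Then $s_1=r$, $s_k=1$, and $s_j=qs_{j+1}+1$. We also have
\begin{equation}\label{eq:ids}
r-\lambda=N/q,\qquad N-1=r(q-1),\qquad N/q-1=\lambda(q-1).
\end{equation}
Let $\mu$ be the uniform probability measure on $V$. Let $m(x_1,\dots,x_j)$ be the number of blocks containing all of $x_1,\dots,x_j$. For $2\leq j\leq k$, let $\delta_j$ be the probability that $m(x_1,\dots,x_j)<s_j$ for independent uniform $x_1,\dots,x_j$.

We show that if $\Delta\leq n/q$ and $\delta_k$ is small, then $q+1$ of the colors form an affine plane on the large atoms. The sharp coefficient comes from a count in this plane.

\begin{lemma}\label{lem:descent}
If $\Delta\leq n/q$, then $\delta_j^2\leq 2^r\delta_{j+1}$ for $2\leq j<k$.
\end{lemma}

\begin{proof}
Call $\mathbf x=(x_1,\dots,x_j)$ \emph{bad} if $m:=m(\mathbf x)<s_j$, that is, if $m\leq qs_{j+1}$. Fix a bad $\mathbf x$. For uniform $y$, let $u=m(\mathbf x,y)$, $\gamma(\mathbf x)=\Prob(u=m)$, and $\xi(\mathbf x)=\Prob(u<s_{j+1})$. We have $\E u\leq m/q$ and
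\[
u-m/q\geq (m-m/q)\one_{u=m}-(m/q)\one_{u<s_{j+1}}.
\]
This gives $\gamma(\mathbf x)\leq \xi(\mathbf x)$ when $m>0$. The same is true when $m=0$, since then $\xi(\mathbf x)=1$.

Now fix only $x_1,\dots,x_{j-1}$, and classify the elements of $V$ by the set of colors in which they share a block with $x_1$. There are at most $2^r$ classes, and the class of $x_j$ determines the blocks containing $\mathbf x$. In particular it determines whether $\mathbf x$ is bad, and $\gamma(\mathbf x)$ is at least the measure of this class. Let $\pi$ be the total measure of the classes which make $\mathbf x$ bad. By Cauchy--Schwarz,
\[
\delta_{j+1}\geq \E\big[\gamma(\mathbf x)\one_{\mathbf x\text{ bad}}\big]\geq 2^{-r}\,\E\pi^2\geq 2^{-r}\delta_j^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:atoms}
If $\Delta\leq n/q$ and $\delta_2<1/(4r^3N)$, then there are $N$ atoms, each of size more than $n/(2N)$, such that every block contains at most $N/q$ of them.
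\end{lemma}

\begin{proof}
Write $\delta=\delta_2$ and $m=m(x,y)$ for independent uniform $x,y$. Let $t_i(x)=1/q-\mu(K)\geq0$, where $K$ is the block of color $i$ containing $x$. Put $\tau_i=\E t_i$ and $T=\sum_i\tau_i$. Then
\[
\lambda(1-\delta)\leq \E m=r/q-T=\lambda+1/q-T,
\]
and so $qT/r\leq 1/r+\delta\leq 1/2$.

Let $K$ and $L$ range over the blocks of two distinct colors $i$ and $j$. Expanding the inequality $\sum(\mu(K\cap L)-\mu(K)\mu(L))^2\geq 0$ gives
\begin{align*}
\sum_{K,L}\mu(K\cap L)^2&\geq 2\,\E\big[(\tfrac1q-t_i)(\tfrac1q-t_j)\big]-(\tfrac1q-\tau_i)(\tfrac1q-\tau_j)\\
&\geq \frac1{q^2}-\frac{\tau_i+\tau_j}{q}-\tau_i\tau_j.
\end{align*}
Summing over ordered pairs of colors, we get $\E[m(m-1)]\geq r\lambda/q-2\lambda T-q\lambda T^2/r$. Since $(m-\lambda)(r-m)=-m(m-1)+(q+1)\lambda m-\lambda r$, it follows that
\begin{equation}\label{eq:var}
\E[(m-\lambda)(r-m)]\leq-\lambda T(q-1-qT/r)\leq-\lambda T/2.
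\end{equation}
The left side is at least $-\lambda r\delta$, so $T\leq 2r\delta$. Moreover, for every integer $0\leq m\leq r$,
\[
(m-\lambda)(r-m)\geq (m-\lambda)-(N/q)\one_{m=r}-\lambda r\one_{m<\lambda}.
\]
Together with \eqref{eq:var}, this gives $N\Prob(m=r)\geq 1-qT-q\lambda r\delta\geq 1-3r^2\delta$.

Let $w(x)$ be the measure of the atom containing $x$. We have just shown that $\E[Nw-1]\geq-3r^2\delta$. On the other hand, for each fixed $x$,
\[
r/q\geq \E_y\, m(x,y)\geq \lambda+(N/q)w(x)-\lambda\,\Prob_y(m(x,y)<\lambda).
\]
So the positive part of $Nw-1$ has expectation at most $r\delta$. Hence
\[
\E|Nw-1|\leq 2r\delta+3r^2\delta\leq 4r^2\delta<\frac1{rN}.
\]

Call an atom of measure $w$ \emph{heavy} if $Nw>1-1/r$, and let $h$ be the number of heavy atoms. Every atom satisfies $w\leq 1/N+w|Nw-1|$, and an atom which is not heavy satisfies $w\leq rw|Nw-1|$. Summing over the atoms gives $1\leq h/N+r\,\E|Nw-1|<(h+1)/N$, so $h\geq N$. Finally, since $N/q+1\leq r$, any $N/q+1$ heavy atoms have total measure more than $1/q$. They therefore cannot lie in one block.
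\end{proof}

The first half of the next proof uses standard counting arguments for resolvable designs, which go back to Bose \cite{Bo}.

\begin{proposition}\label{prop:plane}
Suppose that $\Delta\leq n/q$, that $\delta_2<1/(4r^3N)$, and that $\delta_j\leq(2N)^{-j}$ for $2\leq j\leq k$. Then an affine plane of order $q$ exists, and there are disjoint separated sets $X_1,\dots,X_k$ with
\[
|X_1|,\dots,|X_{k-1}|>\frac n{2N}\qquad\text{and}\qquad |X_k|\geq\frac{q^2-1}{q}\Big(\frac nq-\Delta\Big).
\]
\end{proposition}

\begin{proof}
Call the $N$ atoms from Lemma \ref{lem:atoms} \emph{points}. Call a block containing a point a \emph{hyperplane}, and view it as a set of points. By the bound on $\delta_j$, any $j\leq k$ points, distinct or not, lie in at least $s_j$ hyperplanes.

The $r$ hyperplanes through a point have at most $r(N/q-1)$ incidences with the other points, and at least $\lambda(N-1)$. These numbers are equal by \eqref{eq:ids}. So every hyperplane has exactly $N/q$ points, there are $q$ hyperplanes of each color, and two distinct points lie in exactly $\lambda$ hyperplanes. Summing over ordered pairs $H,H'$ of hyperplanes of different colors, we obtain
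\[
\sum|H\cap H'|^2=Nr(r-1)+N(N-1)\lambda(\lambda-1)=r(r-1)N^2/q^2.
\]
This is the case of equality in Cauchy--Schwarz. Thus any two hyperplanes of different colors share exactly $N/q^2=q^{k-2}$ points. Call the $q^2$ intersections of a hyperplane of color 1 with one of color 2 \emph{cells}.

\begin{claim}\label{clm:cell}
Each cell $\Lambda$ has $k-1$ distinct points whose set $B(\Lambda)$ of common hyperplanes has size exactly $q+1$. All members of $B(\Lambda)$ contain $\Lambda$, and each point outside $\Lambda$ lies in exactly one of them.
\end{claim}

\begin{proofclaim}
Suppose that $j\leq k-1$ points of $\Lambda$ have a set $B$ of exactly $s_j$ common hyperplanes, as any one point does for $j=1$. Let $u(P)$ count the members of $B$ containing a point $P$, so $s_{j+1}\leq u\leq s_j$. The averages of $u$ and $u(u-1)$ over all points are $s_j/q$ and $s_j(s_j-1)/q^2$. Since $s_j=qs_{j+1}+1$, the average of $(u-s_{j+1})(s_j-u)$ is zero. So $u$ takes only the values $s_{j+1}$ and $s_j$, and its average shows that it takes the value $s_j$ exactly $q^{j-1}$ times.

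If $j\leq k-2$, we may therefore add a point of $\Lambda$ with $u=s_{j+1}$ and continue. When $j=k-1$, we have $|B|=q+1$ and $u\in\{1,q+1\}$. The $q^{k-2}$ points with $u=q+1$ lie in the two hyperplanes defining $\Lambda$, and so they form $\Lambda$.
\end{proofclaim}

We next show that the set of colors in $B(\Lambda)$ does not depend on $\Lambda$. It is enough to compare distinct cells $\Lambda,\Lambda'$ in a common hyperplane $H$ of color 1 or 2. Let $K\in B(\Lambda)\setminus\{H\}$. Then $K\cap H=\Lambda$, so $K$ misses $\Lambda'$ and is partitioned by the members of $B(\Lambda')$. If none of these had the color of $K$, we would have $|K|=(q+1)N/q^2$, which is false.

So there are $q+1$ colors in which every hyperplane is a union of $q$ cells, and two such hyperplanes of different colors share exactly one cell. These $q(q+1)$ hyperplanes are the lines of an affine plane on the cells.

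Now return to $V$. Let $Z_\Lambda$ be the set of elements lying in no block of $B(\Lambda)$, and let $d(x)$ count the lines whose blocks contain $x$. These $d(x)$ lines have distinct colors and so pairwise intersect. They therefore cover at most $1+(q-1)d(x)$ cells. Hence
\[
\sum_\Lambda(n-|Z_\Lambda|)\leq\sum_{x\in V}\big(1+(q-1)d(x)\big)\leq n+q(q^2-1)\Delta,
\]
and some cell has $|Z_\Lambda|\geq\frac{q^2-1}{q}(\frac nq-\Delta)$. Let $X_k=Z_\Lambda$, and let $X_1,\dots,X_{k-1}$ be the atoms given by Claim \ref{clm:cell}. A block meeting all of these atoms belongs to $B(\Lambda)$, and so misses $X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}(i) and the first half of (iii)]
We may assume that $\Delta\leq n/q$. Let $\nu_k\leq cn$ with $c$ small, and take $U$ from Lemma \ref{lem:remove}. Then $|V\setminus U|\geq k$, because either $U$ is empty, or $n\geq 1/c$ and $|U|\leq n/2$. So every $k$-tuple from $V\setminus U$, with repetitions allowed, lies in a block, and $\delta_k\leq k^2(k+2)^rc$. By Lemma \ref{lem:descent}, the hypotheses of Proposition \ref{prop:plane} hold when $c$ is small enough. If also $c\leq 1/(2N)$, then $X_1,\dots,X_{k-1}$ are larger than $\nu_k$. So $|X_k|\leq \nu_k$, which is the desired inequality.

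For $k=2$ and $c=2^{-r}/(4r^5)$, Lemma \ref{lem:pairs} gives $\delta_2\leq 1/(4r^5)$. As $N<r^2$, all of the conditions above are met.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Let $q=r-1$. Since $3^ne^{-2n}\to0$, w.h.p.\ there is an edge between any two disjoint vertex sets $X,Y$ with $|X||Y|\geq 2n/p$. In particular $\alpha_2=o(n)$. By Lemma \ref{lem:pairs}, Proposition \ref{prop:plane} then applies to every coloring with $\Delta\leq n/q$. If there is no affine plane of order $q$, there is thus no such coloring. In general, the proposition gives sets $X_1,X_2$ with no edge between them and $|X_1|>n/(2q^2)$. So $|X_2|<4q^2/p$, and $\Delta\geq n/q-O(1/p)$.

For the upper bound we use the coloring from \cite[Section 3]{BD}; see also \cite{LY}. Let $s=\floor{1/(8r^3p)}$, so $s\to\infty$ and $s=o(n)$. By Chebyshev's inequality, a fixed set of $2rs$ vertices w.h.p.\ spans at most $rs$ edges and has at most $n/(3r^2)$ outside neighbors. It then contains an independent set $A=A_1\cup\dots\cup A_r$, where the $A_i$ are disjoint of size $s$, with at most $n/(2r^2)$ neighbors.

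Divide the other vertices evenly into $q^2$ classes indexed by the points of an affine plane, with all neighbors of $A$ in one class. Color an edge between two classes by the direction of the line joining them, an edge inside a class arbitrarily, and an edge meeting $A_i$ with color $i$. Each monochromatic component has order at most $(n-rs)/q+q+s=n/q-s/q+q$.
\end{proof}

\subsection{Equal or disjoint subsets}

A list of finite sets $T_1,\dots,T_m$ is \emph{$b$-packable} if there are $b$-element sets $X_i\subseteq T_i$, any two of which are equal or disjoint. A greedy choice shows that any $r$ sets of size at least $rb$ are $b$-packable. We prove that size $(1+o(1))rb/(e\ln r)$ is enough. The first step is to find a cheap common subset of several of the sets.

\begin{lemma}\label{lem:cheap}
Let $\eta>0$ and let $r$ be sufficiently large in terms of $\eta$. Let $b\geq1$, and let $S_1,\dots,S_s\subseteq\Omega$, where $s\geq\sqrt r$ and $|S_i|\geq rb/\ln^3r$ for all $i$. Let $w$ be a positive weight function on the finite set $\Omega$ with $\max w\leq r^2\min w$. Then there are a nonempty $I\subseteq[s]$ and a $b$-set $X\subseteq\bigcap_{i\in I}S_i$ with
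\[
\frac{w(X)}{w(\Omega)}\leq\frac{1+\eta}{e\ln r}\sum_{i\in I}\frac b{|S_i|}.
\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<1$ with $(1+\gamma)/(1-\gamma)^2\leq1+\eta$, and put $\kappa=(1-\gamma)e\ln r$. Partition $\Omega$ into $J=O(\ln r)$ \emph{levels}, on each of which $w$ varies by a factor of at most $1+\gamma$. For each $i$, the levels $L$ with $|S_i\cap L|\geq\gamma|S_i|/J$ contain at least $(1-\gamma)|S_i|$ elements of $S_i$. So one of them, $L_i$, satisfies
\[
\frac{|S_i\cap L_i|}{w(L_i)}\geq(1-\gamma)\frac{|S_i|}{w(\Omega)}.
\]
Put $p_i=|S_i\cap L_i|/|L_i|$ and $t_i=\ceiling{\kappa p_i}$. Every $x\in L_i$ satisfies
\begin{equation}\label{eq:price}
\frac{w(x)}{w(\Omega)}\leq\frac{1+\gamma}{1-\gamma}\cdot\frac{p_i}{|S_i|}\leq\frac{1+\eta}{e\ln r}\cdot\frac{t_i}{|S_i|}.
\end{equation}
The pair $(L_i,t_i)$ takes $O(\ln^2r)$ values, so some $h\geq r^{1/3}$ indices share a value $(L,t)$. It suffices to find a set $I$ of $t$ of these indices with $|L\cap\bigcap_{i\in I}S_i|\geq b$, since averaging \eqref{eq:price} over $I$ then gives the lemma.

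If $t=1$, any of the indices will do, as $\gamma|S_i|/J\geq b$. Otherwise let $p=(t-1)/\kappa$, so that $1/\kappa\leq p<p_i\leq 1$ for all $h$ indices. Choose $I$ uniformly at random. An element lying in $d$ of the $h$ sets lies in all the chosen sets with probability at least $(\max\{d-t,0\}/h)^t$. By convexity, and since $t^2/(ph)=o(1)$,
\[
\E\Big|L\cap\bigcap_{i\in I}S_i\Big|\geq|L|(p-t/h)^t\geq\tfrac12|L|p^t.
\]
As $p\ln(1/p)\leq 1/e$, we have $p^{t-1}=e^{-\kappa p\ln(1/p)}\geq r^{-(1-\gamma)}$. Also $|L|\geq\gamma rb/(J\ln^3r)$. So the expectation is at least $\gamma r^{\gamma}b/(2\kappa J\ln^3r)\geq b$.
\end{proof}

We now choose such subsets repeatedly. To keep any one set from being used up, we take the weights from a potential function, in the spirit of Raghavan's pessimistic estimators \cite{Ra}.

\begin{proposition}\label{prop:pack}
Let $0<\eps<1$ and let $r$ be sufficiently large in terms of $\eps$. Let $b\geq1$ and $m\leq r$. If $|T_i|\geq rb/\ln^2r$ for all $i\in[m]$ and
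\[
\sum_{i=1}^m\frac b{|T_i|}\leq(1-\eps)e\ln r,
\]
then $T_1,\dots,T_m$ is $b$-packable.
\end{proposition}

\begin{proof}
Sets of size at least $rb$ can be dealt with greedily at the end. So we may assume that $\Omega=\bigcup_iT_i$ has size at most $r^2b$. Fix $\eta>0$ with $1-\eta-(1+\eta)^3(1-\eps)\geq\eps/2$, and let $\theta=\ln^2r$.

We choose the sets $X_i$ in rounds. At any stage, let $A$ be the set of indices already dealt with, and for all $i\in[m]$ let $S_i=T_i\setminus\bigcup_{j\in A}X_j$. Define
\[
\rho_i=\frac{|S_i|}{|T_i|},\qquad \Phi=\sum_{i=1}^m\rho_i^{-\theta},\qquad\rho=\Phi^{-1/\theta}\leq\min_i\rho_i.
\]
We maintain the inequality
\begin{equation}\label{eq:inv}
\rho\geq1-\eta-\frac{(1+\eta)^3}{e\ln r}\sum_{i\in A}\frac b{|T_i|}.
\end{equation}
It holds initially, when $\rho\geq r^{-1/\theta}=1-o(1)$. It implies that $\rho\geq\eps/2$, and hence that $|S_i|\geq rb/\ln^3r$ for all $i$. So once fewer than $\sqrt r$ indices remain, we can finish greedily.

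Otherwise, define
\[
w(x)=\frac{\eta\Phi}{|\Omega|}+\sum_{i\in[m]:\,x\in S_i}\frac{\rho_i^{-\theta}}{|S_i|}\qquad(x\in\Omega).
\]
Then $w(\Omega)=(1+\eta)\Phi$ and $\max w/\min w\leq1+r\ln^3r/\eta\leq r^2$. Apply Lemma \ref{lem:cheap} to the sets $S_i$ with $i\notin A$. Set $X_i=X$ for $i\in I$, and add $I$ to $A$.

Let $z_i=|X\cap S_i|/|S_i|\leq\ln^3r/r$. This round multiplies $\rho_i^{-\theta}$ by $(1-z_i)^{-\theta}\leq1+(1+\eta)\theta z_i$. So it multiplies $\Phi$ by at most $1+\theta y$, where
\[
y=(1+\eta)\frac{w(X)}{\Phi}\leq\frac{(1+\eta)^3}{e\ln r}\sum_{i\in I}\frac b{|S_i|}.
\]
Since $(1+\theta y)^{-1/\theta}\geq1-y$, the value of $\rho$ falls by at most $\rho y$. As $\rho/|S_i|\leq1/|T_i|$, inequality \eqref{eq:inv} is preserved.
\end{proof}

\begin{corollary}\label{cor:pack}
For every $\gamma>0$ there is $C_\gamma$ such that, for all $r$ and $b$, any list of at most $r$ sets of size at least $\max\{\gamma r,C_\gamma\}\,b$ is $b$-packable.
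\end{corollary}

\begin{proof}
Proposition \ref{prop:pack} with $\eps=1/2$ applies for all $r$ above some $C_\gamma$. For $r\leq C_\gamma$, choose greedily.
\end{proof}

We will apply these results with $b=\nu_k+1$. When $\nu_k$ is bounded, the difference between $b$ and $\nu_k$ matters, and we use the following instead.

\begin{lemma}\label{lem:smallb}
If $r$ is sufficiently large in terms of $b$, then any list of at most $r$ sets of size at least $r/\ln^2r$ is $b$-packable.
\end{lemma}

\begin{proof}
While some $b$-set lies in at least $\sqrt r$ of the remaining sets, assign it to all sets containing it and delete its elements from the others. At most $b\sqrt r$ elements are deleted, so the sets which remain have size at least $g=r/(2\ln^2r)$.

By Hall's theorem, they have disjoint $b$-subsets unless some $h$ of them have a union $Z$ with $|Z|<hb$. In that case $h>g/b$ and $|Z|<rb$. A random $b$-subset of $Z$ then lies in at least $\frac gb\big(\frac{g-b}{rb}\big)^b>\sqrt r$ of these sets on average. This contradicts the fact that the process has stopped.
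\end{proof}

\subsection{Theorem \ref{thm:plus} and Theorem \ref{thm:equal}}

In both proofs we set $\nu=\nu_k$ and $b=\nu+1$, so that $n\geq kb$. If $\nu=0$, then every $k$-set lies in a block and Theorem \ref{thm:old} applies. So assume that $\nu\geq1$, and hence $b\leq2\nu$.

Use Lemma \ref{lem:split} to merge the blocks of each color into two sides of size at least $\min\{n/3,n-\Delta\}$, keeping the original values of $\Delta$ and $\nu$. A list of sets \emph{handles} a color if each side of that color contains a member of the list.

\begin{observation}\label{obs:handle}
No $b$-packable list of at most $k$ subsets of $V$ handles all the colors.
\end{observation}

\begin{proof}
Such a list gives at most $k$ disjoint $b$-sets such that every side contains one of them. As $n\geq kb$, these extend to $k$ disjoint $b$-sets. These sets are separated, contradicting $b>\nu$.
\end{proof}

To \emph{extend} a list $T_1,\dots,T_m$ to a new color, choose a side of that color containing at least half of $T_m$. Replace $T_m$ by its intersection with this side, and append the other side as $T_{m+1}$. The new list handles the new color and all colors handled before. In a sequence of extensions, each set is cut down at most once.

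\begin{proof}[Proof of Theorem \ref{thm:plus}(i)]
Let $C$ be large and $n\geq\max\{k,C\}\,b$. Suppose that $n-\Delta>g$, where $g=n/r+k\nu/2$. Every side has size at least $f=\min\{n/3,g\}$, and more than $g$ if $g<n/3$. Since $g\geq n/r+rb/6\geq2\sqrt{nb/6}$, we have
\begin{equation}\label{eq:f}
f\geq\max\{r/6,\sqrt{C/2}\}\,b.
\end{equation}
In particular we may assume that $f\geq48b$.

\begin{claim}
Some four colors are handled by a list $T_1,T_2,T_3$ with $|T_1|\geq b$ and $|T_2|,|T_3|\geq f/12$.
\end{claim}

\begin{proofclaim}
A set $Q$ of four colors divides $V$ into sixteen regions, indexed by $\{0,1\}^4$. Call a region \emph{large} if it has size at least $f/12$. Every side of a color in $Q$ contains a large region. If two large regions differ in at least three coordinates, then together with a suitable third large region they handle $Q$. So suppose that, for every $Q$, any two large regions differ in at most two coordinates.

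Fix $Q$. No coordinate is constant on the large regions, so two of them differ in exactly two coordinates. After permuting and flipping coordinates, these are $1000$ and $0100$. A large region with third coordinate 1 must be $0010$ or $1110$. By flipping the first two coordinates if necessary, we may take it to be $0010$. A large region with fourth coordinate 1 must then be $0001$. Every vector with at least two ones is at distance at least three from some unit vector, so no such vector is large.

Thus each $i\in Q$ has a side $F_i^Q$ whose only large region is $E_i^Q=F_i^Q\setminus\bigcup_{j\in Q\setminus\{i\}}F_j^Q$. It follows that $|E_i^Q|\geq5f/12$, and that $|F_i^Q\cap F_j^Q|<f/3$ for $i\neq j$. Each of the other three intersections of a side of color $i$ with a side of color $j$ contains some $E_l^Q$, and so has size more than $f/3$. Therefore $F_i^Q$ is determined by $i$ and any one other color $j\in Q$. Since any three colors lie in a common $Q$, the side $F_i=F_i^Q$ does not depend on $Q$.

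Suppose that $|F_i\cap F_j|\leq\nu$ for all $i\neq j$. If $g<n/3$, then inclusion-exclusion gives $n>rg-\binom r2\nu=n$. If $g\geq n/3$, then four of the sets give $n\geq4n/3-6\nu$, which is false for $C\geq18$. So $|F_i\cap F_j|\geq b$ for some $i\neq j$. For any four-element set $Q=\{i,j,l,l'\}$, the list $F_i\cap F_j,E_l^Q,E_{l'}^Q$ is as required.
\end{proofclaim}

Extend this list to the other $r-4$ colors. We get $k$ sets handling all colors, of which the first has size at least $b$ and the others have size at least $f/24$. Choose a $b$-subset of the first set and delete it from the others, which leaves them with size at least $f/48$. By \eqref{eq:f} and Corollary \ref{cor:pack} with $\gamma=1/288$, they are $b$-packable if $C$ is a large enough absolute constant. So the whole list is $b$-packable, contradicting Observation \ref{obs:handle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}(i)]
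Let $f=(1+\eps)r\nu/(e\ln r)$ and suppose that $\Delta<n-f$. Since $r\nu\leq n$, we have $f\leq n/\ln r\leq n/3$, so every side has size at least $f$. Let $F_i$ be a smaller side of color $i$. Put $\eta=\eps/4$ and $t=\floor{\frac14\ln r}$. We build a list of $r$ sets handling all colors, in which every set has size at least $\eta f$ and all but $o(r)$ have size at least $(1-\eta)f$.

Call color $i$ \emph{small} if $|F_i|\leq2f$. Arrange the small colors other than 1 and 2 into groups of size $t$, with fewer than $t$ left over. We handle each group with $t$ sets, as follows.
\begin{itemize}
\item Suppose that $|F_i\cap F_j|\leq\eta f$ for all distinct $i,j$ in the group. Order the group cyclically and use the sets $F_i\setminus F_{i'}$, where $i'$ follows $i$. Each has size at least $(1-\eta)f$.
\item Suppose that $|F_i\cap F_j|>\eta f$ for some distinct $i,j$ in the group. Use $F_i\cap F_j$, the other $t-2$ sets $F_l$, and the complement of the union of all $t$ sets $F_l$. This complement has size at least $n-2tf\geq n/2\geq f$.
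\end{itemize}

Colors 1 and 2 divide $V$ into four regions. Two regions of size less than $f/2$ cannot together form a side. So there are two opposite regions of size at least $f/2$, and these handle colors 1 and 2. Extend this list of two sets to all other colors which lie in no group. The resulting sets have size at least $f/4\geq\eta f$, and those appended for colors which are not small have size at least $f$.

Altogether we have $r$ sets $T_1,\dots,T_r$, and at most $r/t+t+1=o(r)$ of them are smaller than $(1-\eta)f$. All have size at least $\eta f\geq rb/\ln^2r$. If $\nu<1/\eta$, the list is $b$-packable by Lemma \ref{lem:smallb}. Otherwise $b\leq(1+\eta)\nu$, and
\[
\sum_{i=1}^r\frac b{|T_i|}\leq(1+o(1))\frac{rb}{(1-\eta)f}\leq(1+o(1))\frac{1+\eta}{(1-\eta)(1+4\eta)}\,e\ln r.
\]
The last fraction is a constant less than 1, so the list is $b$-packable by Proposition \ref{prop:pack}. In both cases we contradict Observation \ref{obs:handle}.
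\end{proof}

\section{Conclusion}\label{sec:end}

Theorem \ref{thm:all} settles the first question in Problem \ref{prob}. For the second, we have determined $d_{r,k}$ exactly in the equality cases of Theorem \ref{thm:old}(i) and (ii), and asymptotically in case (iii). We have not determined the exact value of $d_{r,r}$ for any fixed $r\geq4$, nor the best range in Theorem \ref{thm:plus} for small $r$ or in Theorem \ref{thm:affine} for $k\geq3$. For graphs, the best range in Theorem \ref{thm:affine} is now known up to a factor of $4r^5$.

\begin{problem}
Is there an absolute constant $c>0$ such that, for all $r\geq3$, every graph $G$ on $n$ vertices with $\alpha_2(G)\leq c\,2^{-r}n$ satisfies $\mc_r(G)\geq\frac n{r-1}-\frac{r-1}{r(r-2)}\alpha_2(G)$?
\end{problem}

Theorem \ref{thm:graph} shows that the coefficient must be exponential in $r$ when holes of every size are allowed. For small holes, every coefficient we have computed is at most linear in $r$.

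\begin{problem}
If $c_{r,k}$ is chosen sufficiently small, can $d_{r,k}$ always be bounded by a polynomial in $r$ and $k$?
\end{problem}

\end{document}
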